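\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Counting adjoint sections]{Effective lower bounds for the number of sections of adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\m}{\mathfrak m}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section{Introduction}

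The aim of this paper is to show that log canonical centers can be used to
{\em count} the sections of an adjoint bundle. Let $L$ be an ample line bundle
on a smooth projective variety $X$ of dimension $n$. It is an open problem,
studied by Fukuma (see \cite{fukuma1} and \cite{fukuma2}), whether
$(\mathbb P^n, \mathcal O(1))$ has the fewest adjoint sections, that is, whether
\begin{equation}\label{F}\tag{F}
h^0(X, K_X+tL)\geq \binom{t-1}{n}
\end{equation}
for every integer $t\geq n+1$. This is easy when $L$ is globally generated.
It is known for $n\leq 4$, and for $n=5$ when $h^0(X,L)>0$ (see \cite{fukuma2}).
The case $t=n+1$ follows from the recent proof of Fujita's freeness conjecture
in \cite{openai}.

We give lower bounds, valid in every dimension, which do not involve $K_X$ and
whose leading term is that of the Riemann--Roch formula.

\begin{thm}[Effective Lower Bound]\label{main1}
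Let $X$ be a smooth projective variety of dimension $n$ and $L$ a nef and big
line bundle on $X$. Then
$$
h^0(X, K_X+tL)\geq \frac{(L^n)}{n!}\,(t-n-1)^n
$$
for every integer $t\geq n+1$.
\end{thm}

\begin{thm}[Irregular Varieties]\label{main2}
Let $X$ and $L$ be as in Theorem {\em\ref{main1}}, and let $f$ be the dimension
of a general fiber of the Albanese map of $X$ over its image. Then
$$
h^0(X, K_X+tL)\geq \frac{(L^n)}{n!}\,(t-f-1)^n
$$
for every integer $t\geq f+1$.
\end{thm}

These bounds have the following consequences for the problem above.

\begin{cor}\label{cor}
Let $L$ be an ample line bundle on a smooth projective variety $X$ of
dimension $n$, and let $t\geq n+1$ be an integer.
\begin{enumerate}
\item If $(L^n)\geq 2$, then \eqref{F} holds for
$$
t\geq n+1+\frac{n(n+1)}{2\log (L^n)},
$$
and in particular for $t\geq (n+1)^2$.
\item If $(L^n)\geq (n+1)!$, then \eqref{F} holds for every $t$.
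\item If the Albanese image of $X$ has dimension greater than $n/2$, then
\eqref{F} holds for every $t$, even with its right-hand side multiplied by $(L^n)$.
\item In all cases, for $t'=t+\lceil (n+1)/2\rceil$ we have
$$
h^0(X, K_X+t'L)\geq (L^n)\binom{t-1}{n}.
$$
\end{enumerate}
\end{cor}

\begin{rem}
We do not prove \eqref{F} in full. In each dimension, Corollary \ref{cor} leaves
open the case $(L^n)=1$ and finitely many other values of the pair $((L^n), t)$,
for varieties of Albanese dimension at most $n/2$.
\end{rem}

\begin{rem}
The coefficient $(L^n)/n!$ in Theorem \ref{main1} is optimal for every $(X,L)$,
by Riemann--Roch. Projective space shows that the shift $n+1$ cannot be replaced
by a number smaller than $(n+1)/2$. Theorem \ref{main1} extends to arbitrary
normal projective varieties, because $\pi_*\omega_Y\subset \omega_X$ for a
resolution $\pi:Y\to X$.
\end{rem}

Both theorems come from one inequality, which uses the following notion.

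\begin{defn}
Let $H$ be a $\mathbb Q$-divisor on a smooth projective variety $X$. We say that
$H$ {\em cuts out points} if, outside any given countable union of proper closed
subsets of $X$, there is a closed point $x$ with the following property: for some
effective $\mathbb Q$-divisor $D\sim_{\mathbb Q}H$, the pair $(X,D)$ is log
canonical near $x$ and has $\{x\}$ as an lc center.
\end{defn}

\begin{say}
We compare our method with the earlier ones. The Riemann--Roch type inequalities
of Koll\'ar and Matsusaka \cite{km} have the correct leading term, but their error
terms depend on $(K_X\cdot L^{n-1})$. Bounds independent of $K_X$ are usually
obtained by separating points or jets with multiplier ideals (see \cite{as},
\cite{ekl}, and \cite{kollar}). For example, $K_X+tL$ separates $s$-jets at a
general point if $t>n(n+s)$, by \cite{ekl}. This gives about $t^n/(n^n n!)$
sections, which is smaller than the right-hand side of \eqref{F} by the factor $n^n$.

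We construct only one singular divisor, at a very general point, and then reduce
modulo a large prime $p$. Suppose that $H$ cuts out points. Using the trace map of
Frobenius, we embed the space of sections of a line bundle of class approximately
$p(N-H)$ into the sum of $p^n$ copies of $H^0(K_X+N)$. Letting $p\to\infty$, we get
$$
h^0(X, K_X+N)\geq \frac{\vol (N-H)}{n!}.
$$
Musta\c t\u a and Schwede \cite{ms} used the trace map and the socle of
$\mathcal O_X/\m_x^{[p^e]}$ to produce an adjoint section which does not vanish at
$x$. Our argument is a counting version of theirs. The inequality is an analogue
of the lower bound for the number of lattice points in a convex body in terms of
its volume and covering radius (see \cite{fl}).

We then need to know which multiples of $L$ cut out points. For ample $L$, the
construction of Han \cite{han} gives the multiple $1.78\,n$. We obtain every
rational multiple greater than $n+1$ by the method of \cite{openai}. The
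exponential functional, its first variation along a center, and the use of the
Brunn--Minkowski inequality are due to that paper. The boundary constructed there
is controlled only near a divisor on a resolution, while we need a pair which is
log canonical near $x$. For this reason we give a complete proof.
\end{say}

Section \ref{sec2} contains the proofs. Section \ref{sec3} is an appendix, where
we state the results on multiplier ideals and Frobenius that we quote, and prove
two standard estimates for Hilbert functions.

\begin{notation}
Varieties are irreducible and are defined over $\mathbb C$, except when we reduce
modulo $p$. We assume $n\geq 1$ and write line bundles additively. For volumes of
divisors, see \cite{laz}. For a prime divisor $G$ over a smooth variety $X$, we
denote its log discrepancy by $A(G)$. A {\em divisorial valuation} is
$v=c\cdot\ord_G$ with $c\in \mathbb R_{\geq 0}$, and $A(v)=cA(G)$. Its {\em center}
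is the closure of the image of $G$ in $X$ if $c>0$, and is $X$ if $c=0$. If $(X,D)$
is log canonical near $x$, then $\{x\}$ is an {\em lc center} when
$A(G)=\ord_GD$ for some $G$ with center $\{x\}$. For $\beta\in\mathbb R^d_{\geq 0}$,
we write $|\beta|$ for the sum of its coordinates.
\end{notation}

\section{Proof of the main theorems}\label{sec2}

The theorems rest on the next two propositions.

\begin{prop}\label{count}
Let $X$ be a smooth projective variety of dimension $n$ and $H$ an ample
$\mathbb Q$-divisor which cuts out points. Then
$$
h^0(X, K_X+N)\geq \frac{\vol (N-H)}{n!}
$$
for every line bundle $N$ on $X$.
\end{prop}

\begin{rem}
Proposition \ref{count} is sharp. Equality holds for $X=(\mathbb P^1)^n$,
$H=\mathcal O(1,\dots,1)$, and every ample $N$.
\end{rem}

\begin{prop}[{cf.~\cite{openai}}]\label{center}
Let $X$ be a smooth projective variety of dimension $n$, $H$ an ample
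$\mathbb Q$-divisor, and $B\subsetneq X$ a closed subset. Assume that there is
$\tau>n+1$ such that
$$
(H^{\dim Z}\cdot Z)\geq \tau^{\dim Z}
$$
for every positive dimensional subvariety $Z\not\subset B$. Then $H$ cuts out points.
\end{prop}

We begin by deducing the results of the introduction from them.

\begin{proof}[Proof of {\em Theorem \ref{main1}}]
Write $L\sim_{\mathbb Q}L'+E$ with $L'$ ample and $E$ effective. For rational
numbers $\lambda>0$ and $0<\varepsilon<1$, consider the ample $\mathbb Q$-divisor
\begin{equation}\label{eqH}
H=\lambda\bigl((1-\varepsilon)L+\varepsilon L'\bigr).
\end{equation}
If $Z\not\subset\Supp E$ has dimension $d>0$, then $L|_Z$ is nef and big. Hence
$(L^d\cdot Z)\geq 1$, and
\begin{equation}\label{eqdeg}
(H^d\cdot Z)\geq \bigl(\lambda(1-\varepsilon)\bigr)^d.
\end{equation}
We may assume $t>n+1$. Take $n+1<\lambda<t$, and $\varepsilon$ with
$\lambda(1-\varepsilon)>n+1$. By Proposition \ref{center}, $H$ cuts out points.
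Since $tL-H\sim_{\mathbb Q}(t-\lambda)L+\lambda\varepsilon E$, Proposition
\ref{count} gives
$$
h^0(X,K_X+tL)\geq (t-\lambda)^n(L^n)/n!.
$$
Now let $\lambda\to n+1$.
\end{proof}

For Theorem \ref{main2} we need a relative form of Proposition \ref{center}. We
obtain it by lifting a divisor from an lc center and applying inversion of
adjunction, as in \cite[Section 6]{kollar} and \cite[Section 2]{fujino}.

\begin{lem}\label{relative}
Let $g:Y\to T$ be a morphism of projective varieties, with $Y$ smooth of dimension
$n$ and $\dim g(Y)=n-f$. Let $\Theta$ be a very ample divisor on $T$, $H$ an ample
$\mathbb Q$-divisor on $Y$, and $B\subsetneq Y$ a closed subset. Assume that there
is $\tau>f+1$ such that $(H^{\dim Z}\cdot Z)\geq\tau^{\dim Z}$ for every positive
dimensional subvariety $Z\not\subset B$. Then $H+(n-f)g^*\Theta$ cuts out points.
\end{lem}

\begin{proof}
Fix countably many proper closed subsets of $Y$, including $B$. Let $F$ be a
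component of a very general fiber of $Y\to g(Y)$. It is smooth and is contained
in none of these subsets. Pull back $n-f$ members of $|\Theta|$ whose equations
are local coordinates on $g(Y)$ at $g(F)$, and let $\Delta$ be their sum. Near
$F$, it is a simple normal crossing divisor with $F$ as a stratum. If $f=0$, we
finish by adding to $\Delta$ an effective $\mathbb Q$-divisor
$D\sim_{\mathbb Q}H$ which avoids $F$.

Assume $f>0$. By Proposition \ref{center}, there are a point $y\in F$ outside the
given subsets and an effective $D_F\sim_{\mathbb Q}H|_F$ such that $(F,D_F)$ is
log canonical near $y$ with lc center $\{y\}$. By Serre vanishing, there is an
effective $D\sim_{\mathbb Q}H$ with $F\not\subset\Supp D$ and $D|_F=D_F$.
Inversion of adjunction \cite{kawakita}, applied $n-f$ times, shows that
$(Y,\Delta+D)$ is log canonical near $y$.

Suppose that $\{y\}$ is not an lc center of this pair. Let $C$ be a general
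hyperplane section through $y$. Then $(Y,\Delta+D+\eta C)$ is log canonical near
$y$ for small $\eta>0$. By adjunction, so is $(F,D_F+\eta C|_F)$. This is
impossible because $\{y\}$ is an lc center of $(F,D_F)$.
\end{proof}

\begin{proof}[Proof of {\em Theorem \ref{main2}}]
We may assume $t>f+1$. Define $H$ by \eqref{eqH}, with $\lambda<t$ and
$\lambda(1-\varepsilon)>f+1$. Fix a very ample divisor $\Theta$ on $\Alb(X)$. Let
$\pi:Y\to X$ be the pull-back by $\alb:X\to\Alb(X)$ of multiplication by a
positive integer $k$. It is a connected \'etale cover. The other projection
$g:Y\to\Alb(X)$ satisfies $g^*\Theta\equiv k^{-2}\pi^*\alb^*\Theta$.

By \eqref{eqdeg} and the projection formula, Lemma \ref{relative} applies to $g$
and $\pi^*H$. By the Kawamata--Viehweg vanishing theorem and the multiplicativity
of Euler characteristics,
$$
h^0(Y,K_Y+t\pi^*L)=\deg\pi\cdot h^0(X,K_X+tL).
$$
We apply Proposition \ref{count} on $Y$ and divide by $\deg \pi$. This gives
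$$
h^0(X,K_X+tL)\geq
\frac{1}{n!}\vol\Bigl((t-\lambda)L-\frac{n-f}{k^2}\alb^*\Theta\Bigr).
$$
Let $k\to\infty$, and then $\lambda\to f+1$.
\end{proof}

\begin{proof}[Proof of {\em Corollary \ref{cor}}]
Put $s=t-n-1$. If $s\geq 1$, then
$$
\binom{t-1}{n}=\frac{s^n}{n!}\prod_{i=1}^n\Bigl(1+\frac is\Bigr).
$$
The product is at most $\exp(n(n+1)/2s)$, and also at most $(n+1)!$. So Theorem
\ref{main1} gives (1) and (2), except for the case $s=0$ of (2), which follows
from \cite[Theorem 1.1]{openai}. By the inequality of arithmetic and geometric means,
$$
\binom{t-1}{n}\leq\frac1{n!}\Bigl(t-\frac{n+1}2\Bigr)^n.
$$
Thus (3) follows from Theorem \ref{main2}, since $f+1\leq (n+1)/2$ in that case,
and (4) follows from Theorem \ref{main1}.
\end{proof}

It remains to prove the two propositions. We start with the counting inequality.

\begin{proof}[Proof of {\em Proposition \ref{count}}]
Let $k_0\subset\mathbb C$ be a countable algebraically closed field over which
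$X$, $H$, and $N$ are defined. Choose a point $x$ lying on no proper closed subset
defined over $k_0$, and an effective $D\sim_{\mathbb Q}H$, such that $(X,D)$ is
log canonical near $x$ with lc center $\{x\}$. Choose $k$ such that $P=kH$ is a
very ample Cartier divisor and $kD=\ddiv(h)$ with $h\in H^0(X,P)$. We also write
$h$ for a local equation of $kD$.

Fix a rational number $\eta>0$. For every $0<c<1/k$, the pair $(X,h^c)$ is klt at
$x$. Since $\{x\}$ is an lc center, $(X,h^c\m_x^\eta)$ is not klt at $x$ when $c$
is close to $1/k$. Fix such a rational number $c$, and a rational number $c'$ with
$c<c'<1/k$. Write $c=a/l$ and $\eta=b/l$ with positive integers $a$, $b$, $l$.

\setcounter{step}{0}
\begin{step}[Reduction modulo $p$]
Choose a finitely generated subring $R_0\subset k_0$ and a smooth projective model
$\mathcal X\to\operatorname{Spec}R_0$ of $X$ with geometrically integral fibers.
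We may assume that $N$ and $P$ extend to $\mathcal X$, that $P$ is very ample on
every fiber, and that $h^0(K+N)$ has the same value on all fibers.

Choose a finitely generated ring $R_0\subset R\subset\mathbb C$ over which $x$ and
$h$ are defined. Let $U\subset\operatorname{Spec}R$ be a dense open set on which
Theorem \ref{reduction} holds for both $(h^a\m_x^b)^{1/l}$ and $h^{c'}$. By the
choice of $x$, the morphism $x:\operatorname{Spec}R\to\mathcal X$ is dominant. By
Chevalley's theorem, the image of $U$ contains a dense open set
$\mathcal U\subset\mathcal X$.

The image of $\mathcal U$ in $\operatorname{Spec}R_0$ is open. Hence, for
arbitrarily large primes $p$, there is a homomorphism
$R_0\to\kappa=\overline{\mathbb F}_p$ such that $U'=\mathcal U\otimes_{R_0}\kappa$
is a nonempty open subset of $X'=\mathcal X\otimes_{R_0}\kappa$. Put
$i=\lceil p/l\rceil$. We take $p$ so large that $ai\leq c'p$.

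Every $y\in U'(\kappa)$ lifts to a $\kappa$-point of $U$. This point specializes
$x$ to $y$ and $h$ to a section $h_y\in H^0(X',P)$. In $\mathcal O_{X',y}$ we have
\begin{equation}\label{eqsocle}
h_y^{ai}\,\m_y^{bi}\subset\m_y^{[p]}
\quad\text{and}\quad
h_y^{ai}\notin\m_y^{[p]}.
\end{equation}
The first relation is Theorem \ref{reduction} for $(h^a\m_x^b)^{1/l}$ with $e=1$.
If the second failed, then $h_y^{\lceil c'p^e\rceil}\in\m_y^{[p^e]}$ for every
$e\geq 1$, contrary to Theorem \ref{reduction} for $h^{c'}$.
\end{step}

\begin{step}[Sections which generate the socle]
Put $Q=(a+b)iP$. This line bundle on $X'$ does not depend on $y$. Let
$z_1,\dots,z_n$ be local coordinates at $y$. By \eqref{eqsocle}, there is a
monomial $\mu$ of maximal degree with $\mu h_y^{ai}\notin\m_y^{[p]}$. Then
$\mu h_y^{ai}$ generates the socle of $\mathcal O_{X',y}/\m_y^{[p]}$. Since $P$ is
very ample, some section of $biP$ is congruent to $\mu$ modulo $\m_y^{bi}$ in a
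local frame. Multiplying it by $h_y^{ai}$ and by a constant, we obtain
$\sigma_y\in H^0(X',Q)$ with
\begin{equation}\label{eqsigma}
\sigma_y\equiv (z_1\cdots z_n)^{p-1}\pmod{\m_y^{[p]}}.
\end{equation}
\end{step}

\begin{step}[The embedding]
Put $M=K_{X'}+pN-Q$, and let $\mathcal M$ be the space of rational sections of
$M$. We let $\psi\in\kappa(X')$ act on $\mathcal M$ as multiplication by $\psi^p$.
Then $\mathcal M$ is a $\kappa(X')$-vector space of dimension $p^n$. By
\ref{trace}, each $\sigma\in H^0(X',Q)$ defines a $\kappa(X')$-linear map
$$
\ell_\sigma:u\longmapsto\Tr(\sigma u)
$$
from $\mathcal M$ to the one-dimensional space of rational sections of $K_{X'}+N$.

The kernels of the $\ell_\sigma$ intersect in zero. Indeed, let
$0\neq u\in\mathcal M$. Choose $y\in U'(\kappa)$ at which $u$ is regular and
nonzero. By \eqref{eqsigma} and \ref{trace}, $\Tr(\sigma_yu)$ does not vanish at $y$.

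Therefore there are $\sigma_1,\dots,\sigma_{p^n}$ such that the kernels of the
$\ell_{\sigma_j}$ already intersect in zero. These maps send global sections to
global sections. So we get an injective $p^{-1}$-linear map
$$
H^0(X',M)\longrightarrow H^0(X',K_{X'}+N)^{\oplus p^n}.
$$
As $\kappa$ is perfect, $h^0(X',M)\leq p^nh^0(X',K_{X'}+N)$. By upper
semicontinuity on the left and the choice of $R_0$ on the right,
\begin{equation}\label{eqfinite}
h^0\bigl(X,K_X+pN-(a+b)iP\bigr)\leq p^n\,h^0(X,K_X+N).
\end{equation}
\end{step}

\begin{step}[The limit]
The divisor on the left of \eqref{eqfinite} is the sum of $i(lN-(a+b)P)$ and
$K_X+(p-li)N$. The latter takes finitely many values as $p$ varies. If
$lN-(a+b)P$ is big, we divide by $p^n$ and let $p\to\infty$. Since the volume is a
limit (see \cite[Example 11.4.7]{laz}), we obtain
$$
n!\,h^0(X,K_X+N)\geq\vol\bigl(N-(c+\eta)P\bigr)\geq\vol\bigl(N-(1+k\eta)H\bigr).
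$$
This is trivially true if $lN-(a+b)P$ is not big. The integer $k$ does not depend
on $\eta$, so we conclude by letting $\eta\to0$.
\end{step}
This proves Proposition \ref{count}.
\end{proof}

The rest of this section is devoted to Proposition \ref{center}.

\begin{say}[The functional]\label{setup}
Choose $k$ such that $P=kH$ is a very ample Cartier divisor. Put
$$
V_j=H^0(X,jP),\qquad \theta=k\tau,\qquad j_0=n+\lceil\theta^n\rceil,
$$
and let $j_1$ be the integer given by Lemma \ref{growth}. Since $\tau>n+1$, we can
fix an integer $m>j_1$ such that
\begin{equation}\label{eqm}
\frac{(m-j_1)^{n+1}}{(n+1)m^n}>\frac m\tau+j_0+2.
\end{equation}
For a basis $\mathbf s=(s_1,\dots,s_r)$ of $V_m$, put
$D_j=\frac1{km}\ddiv(s_j)\sim_{\mathbb Q}H$. Following \cite{openai}, we define
$$
\Phi(\mathbf s,v)=A(v)+\log\sum_{j=1}^re^{-v(D_j)},
\qquad
\varphi(x)=\inf_{\mathbf s,\,v}\Phi(\mathbf s,v).
$$
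Here $\mathbf s$ runs over all bases, and $v$ runs over the divisorial valuations
whose center contains the closed point $x$.

Fix $\mathbf s$ and $x$. Let $\pi:Y\to X$ be a log resolution of $\sum D_j$, and
let $E_i$ be the exceptional prime divisors together with the other components of
$\pi^*\sum D_j$. Let $\mathcal C$ be the set of vectors $a=(a_i)$ of nonnegative
real numbers such that $\bigcap_{a_i>0}E_i$ meets $\pi^{-1}(x)$, the empty
intersection being $Y$. It is a finite union of closed coordinate cones. We put
$$
A(a)=\sum_i a_iA(E_i),\qquad a(D_j)=\sum_ia_i\ord_{E_i}D_j,
$$
and define $\Phi(\mathbf s,a)$ by the same formula as above. For rational
$a\in\mathcal C$, these numbers are realized by a monomial divisorial valuation
whose center contains $x$. Conversely, let $v$ be a divisorial valuation whose
center contains $x$. Since $(Y,\sum E_i)$ is log canonical, the vector
$a=(v(E_i))\in\mathcal C$ satisfies
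\begin{equation}\label{eqretract}
A(a)\leq A(v),\qquad a(D_j)=v(D_j)\ \text{ for every } j.
\end{equation}
\end{say}

\begin{lem}[{cf.~\cite{openai}}]\label{attain}
There are a basis $\mathbf s$ and $a\in\mathcal C$ such that
$\Phi(\mathbf s,a)=\varphi(x)$.
\end{lem}

\begin{proof}
For fixed $\mathbf s$, the infimum over $v$ equals the infimum over $\mathcal C$,
by \ref{setup}. Some $s_j$ does not vanish at $x$, so
$\Phi(\mathbf s,a)\geq A(a)\geq\sum a_i$. Hence this infimum is attained. It
depends only on the numbers $A(E_i)$ and $\ord_{E_i}D_j$, and on which
intersections of the $E_i$ meet $\pi^{-1}(x)$. Resolve the universal family of
divisors over the variety of all bases. By generic smoothness and noetherian
induction, the resolutions can be chosen so that these data take only finitely
many values as $\mathbf s$ varies. Thus the infimum over $\mathbf s$ is attained too.
\end{proof}

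The next lemma will give log canonicity. A similar use of the summation formula
appears in \cite{xz}.

\begin{lem}\label{sum}
For $a,a'\in\mathcal C$, there is $a''\in\mathcal C$ such that
$A(a'')\leq A(a)+A(a')$ and $a''(D_j)\geq a(D_j)+a'(D_j)$ for every $j$.
\end{lem}

\begin{proof}
The sublevel sets of $A$ in $\mathcal C$ are compact, so we may assume that $a$
and $a'$ are rational. Put $c_j=a(D_j)+a'(D_j)$ and discard the indices with
$c_j=0$. If none is left, take $a''=0$. Otherwise choose a positive integer $l$
such that every $(l/c_j)D_j$ is integral, and put
$$
\mathfrak a_j=\mathcal O_X(-(l/c_j)D_j),\qquad
\mathfrak a=\sum_j\mathfrak a_j,\qquad
\lambda=\frac{A(a)+A(a')}{l}.
$$
Suppose that $(X,\mathfrak a^\lambda)$ is klt at $x$. By Theorem \ref{summation},
there are $\lambda_j\geq0$ with sum $\lambda$ such that $(X,\Delta)$ is klt at $x$,
where $\Delta=\sum\lambda_j(l/c_j)D_j$. Then
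$$
l\lambda=a(\Delta)+a'(\Delta)<A(a)+A(a'),
$$
which is absurd. So there is a prime divisor $G$ over $X$ whose center contains
$x$, with $A(G)\leq\lambda\ord_G\mathfrak a$. The valuation
$v=(l/\ord_G\mathfrak a)\ord_G$ satisfies $A(v)\leq l\lambda$ and
$v(D_j)\geq c_j$. We conclude by \eqref{eqretract}.
\end{proof}

Let $k_0\subset\mathbb C$ be a countable algebraically closed field over which
$X$, $H$, and $B$ are defined. We call a closed point {\em generic} if it lies on
no proper closed subset defined over $k_0$. Any two generic points are conjugate
under $\operatorname{Aut}(\mathbb C/k_0)$. Conjugation preserves bases of $V_m$,
orders of vanishing, and log discrepancies. Therefore $\varphi$ takes the same
value at all generic points.

\begin{lem}[{cf.~\cite{openai}}]\label{point}
Let $x$ be generic, and let $(\mathbf s,a)$ be as in Lemma {\em\ref{attain}}. Let
$S$ be an irreducible component of $\bigcap_{a_i>0}E_i$ which meets
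$\pi^{-1}(x)$. Then $\pi(S)=\{x\}$.
\end{lem}

\begin{proof}
Suppose that $Z=\pi(S)$ has dimension $d>0$. Since $x\in Z$, we have
$Z\not\subset B$, and a very general point of $Z$ is generic. Take a very general
point $y\in S$. Then $x'=\pi(y)$ is generic, $Z$ is smooth at $x'$, the morphism
$S\to Z$ is smooth at $y$, and $y\notin E_i$ whenever $a_i=0$.

Choose local coordinates $(u,z,w)$ on $Y$ at $y$ as follows. The $u_i$ are
equations of the $E_i$ with $a_i>0$. The functions $z_1,\dots,z_d$ are pulled back
from $X$, where they restrict to local coordinates on $Z$ at $x'$. The $w_i$
complete the system. Using a frame of $P$ at $x'$, we expand the elements of $V_j$
as power series in the monomials $u^\alpha z^\beta w^\gamma$.

We order the exponents first by the weight $\langle a,\alpha\rangle$, then by
$|\beta|$, and then lexicographically. This is a well-ordering compatible with
addition. The {\em initial exponent} of a nonzero section $s$ is the least exponent
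occurring in it. We write $v(s)$ for its weight, and put $v(0)=\infty$. Let
$\Lambda_j$ be the set of initial exponents of $V_j$. It has $\dim V_j$ elements. Put
$$
W_j=\sum_{(\alpha,\beta,\gamma)\in\Lambda_j}e^{-\langle a,\alpha\rangle/km}.
$$
We estimate $\sum_{j=0}^mW_j$ from both sides.

\setcounter{step}{0}
\begin{step}[First variation]
Let $\mathbf s'$ be a basis of $V_m$ with distinct initial exponents. For every
$b$, the subspace $\{s\,|\,v(s)>b\}$ is spanned by members of $\mathbf s'$, so it
contains at least as many members of $\mathbf s'$ as of $\mathbf s$. Since
$v(s_j)=km\cdot a(D_j)$, it follows that
\begin{equation}\label{eqadapt}
A(a)+\log W_m\leq\Phi(\mathbf s,a)=\varphi(x)=\varphi(x').
\end{equation}
For $\varepsilon>0$, consider the monomial valuation with weights $a_i$ on $u_i$,
$\varepsilon$ on $z_i$, and $0$ on $w_i$. Its center on $X$ is $x'$ and its log
discrepancy is $A(a)+\varepsilon d$. For small $\varepsilon$, its value on the
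member of $\mathbf s'$ with initial exponent $(\alpha,\beta,\gamma)$ is
$\langle a,\alpha\rangle+\varepsilon|\beta|$. Approximating the positive weights
by rational numbers, we see that
$$
\varphi(x')\leq A(a)+\varepsilon d+
\log\sum_{\Lambda_m}e^{-(\langle a,\alpha\rangle+\varepsilon|\beta|)/km}.
$$
By \eqref{eqadapt}, the derivative of the right-hand side at $\varepsilon=0$ is
nonnegative. This means that
\begin{equation}\label{eqvar}
\sum_{\Lambda_m}|\beta|\,e^{-\langle a,\alpha\rangle/km}\leq dkm\,W_m.
\end{equation}
\end{step}

\begin{step}[Sections on $Z$]
Let $T_j\subset\mathbb Z_{\geq0}^d$ be the set of initial exponents of the image
of $V_j\to H^0(Z,jP|_Z)$, for the order by degree and then lexicographically. If
$s|_Z\neq0$ has initial exponent $\beta$, then $s$ has initial exponent $(0,\beta,0)$.

Since $P$ is very ample, $T_1$ contains $0$ and the unit vectors. Hence
$T_j\supset T_{j-d}+\{0,1\}^d$ for $j\geq d$. Since $(P^d\cdot Z)\geq\theta^d$,
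Lemma \ref{hilbert} with $\delta=\lceil\theta^d\rceil$ gives
$$
\#T_{j-d}\geq\theta^d(j-j_0)^d/d!\quad\text{for } j\geq j_0.
$$
Let $\Gamma\subset\mathbb Z^d$ be finite and nonempty. The Minkowski sum of
$\Gamma+[0,1]^d$ and $T_{j-d}+[0,1]^d$ is contained in $\Gamma+T_j+[0,1]^d$. So
the Brunn--Minkowski inequality gives
\begin{equation}\label{eqBM}
\bigl(d!\,\#(\Gamma+T_j)\bigr)^{1/d}\geq(d!\,\#\Gamma)^{1/d}+\theta(j-j_0)_+,
\end{equation}
where $b_+=\max\{b,0\}$. For $0\leq j<j_0$, this holds because $0\in T_j$.
\end{step}

\begin{step}[Upper bound]
Fix $(\alpha,\gamma)$ and put
$\Gamma_j=\{\beta\,|\,(\alpha,\beta,\gamma)\in\Lambda_j\}$. Then
$\Gamma_j+T_{m-j}\subset\Gamma_m$ for $0\leq j\leq m$. Put
$\rho=(d!\,\#\Gamma_m)^{1/d}$. By \eqref{eqBM},
$$
\#\Gamma_j\leq\frac1{d!}\bigl(\rho-\theta(m-j-j_0)_+\bigr)_+^d.
$$
Comparing the sum with an integral, we get
$$
\sum_{j=0}^m\#\Gamma_j\leq\Bigl(j_0+1+\frac{\rho}{(d+1)\theta}\Bigr)\#\Gamma_m.
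$$
The set $\Gamma_m+[0,1]^d$ has the same volume as the simplex
$\{\xi\in\mathbb R_{\geq0}^d\,|\,|\xi|\leq\rho\}$. Among the subsets of
$\mathbb R^d_{\geq0}$ of this volume, the simplex minimizes the integral of
$|\xi|$. Thus
$$
\frac{d\rho}{d+1}\,\#\Gamma_m\leq\sum_{\beta\in\Gamma_m}\Bigl(|\beta|+\frac d2\Bigr).
$$
Since $\theta>1$, the last two inequalities give
$$
\sum_{j=0}^m\#\Gamma_j\leq(j_0+2)\,\#\Gamma_m+\frac1{d\theta}\sum_{\beta\in\Gamma_m}|\beta|.
$$
Multiply by $e^{-\langle a,\alpha\rangle/km}$, sum over $(\alpha,\gamma)$, and use
\eqref{eqvar} and $\theta=k\tau$. We obtain
\begin{equation}\label{equpper}
\sum_{j=0}^mW_j\leq\Bigl(j_0+2+\frac m\tau\Bigr)W_m.
\end{equation}
\end{step}

\begin{step}[Lower bound]
For $b\geq0$, the subspaces $I^b_j=\{s\in V_j\,|\,v(s)>kmb\}$ form a homogeneous
ideal of $\bigoplus_jV_j$. The number of elements of $\Lambda_j$ of weight at most
$kmb$ is $\dim V_j/I_j^b$. Hence
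$$
W_j=\int_0^\infty e^{-b}\dim(V_j/I_j^b)\,db.
$$
By Lemma \ref{growth}, $W_j\geq((j-j_1)/m)^nW_m$ for $j_1\leq j\leq m$. Therefore
\begin{equation}\label{eqlower}
\sum_{j=0}^mW_j\geq\frac{(m-j_1)^{n+1}}{(n+1)m^n}\,W_m.
\end{equation}
\end{step}
Since $W_m>0$, the inequalities \eqref{equpper} and \eqref{eqlower} contradict
\eqref{eqm}.
\end{proof}

\begin{proof}[Proof of {\em Proposition \ref{center}}]
Let $x$ be any generic point, and take $\mathbf s$, $a$, and $S$ as in Lemma
\ref{point}. Since $\pi(S)=\{x\}$, we have $a\neq0$. Put
$$
q_j=\frac{e^{-a(D_j)}}{\sum_{l=1}^r e^{-a(D_l)}},\qquad D=\sum_{j=1}^rq_jD_j.
$$
Let $E_i$ satisfy $x\in\pi(E_i)$. We apply Lemma \ref{sum} to $a$ and to
$\varepsilon$ times the $i$-th unit vector. By the minimality of $a$,
$$
\Phi(\mathbf s,a)\leq A(a)+\varepsilon A(E_i)+
\log\sum_je^{-a(D_j)-\varepsilon\ord_{E_i}D_j}
$$
for every $\varepsilon\geq0$, with equality at $\varepsilon=0$. Differentiating, we get
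\begin{equation}\label{eqlc}
\ord_{E_i}D\leq A(E_i)\quad\text{whenever } x\in\pi(E_i).
\end{equation}
The function $c\mapsto\Phi(\mathbf s,ca)$ has a minimum at $c=1$, so $a(D)=A(a)$.
Together with \eqref{eqlc}, this gives
\begin{equation}\label{eqplace}
\ord_{E_i}D=A(E_i)\quad\text{whenever } a_i>0.
\end{equation}

The conditions \eqref{eqlc}, \eqref{eqplace}, $q_j\geq0$, and $\sum q_j=1$ define
a nonempty rational polytope of vectors $(q_j)$. We replace $(q_j)$ by a rational
point of it. Then $D$ is an effective $\mathbb Q$-divisor with
$D\sim_{\mathbb Q}H$. By \eqref{eqlc}, the pair $(X,D)$ is log canonical near $x$.
By \eqref{eqplace}, the divisor $G$ obtained by blowing up $S$ satisfies
$A(G)=\ord_GD$. Its center is $\pi(S)=\{x\}$. Generic points exist outside any
countable union of proper closed subsets, so $H$ cuts out points.
\end{proof}

\section{Appendix}\label{sec3}

Here we record the auxiliary results used in Section \ref{sec2}. We denote
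multiplier ideals by $\mathcal J$. A pair is klt at $x$ exactly when its
multiplier ideal is trivial at $x$.

\begin{thm}[{Summation formula, see \cite{takagi} and \cite{jm}}]\label{summation}
Let $\mathfrak a_1,\dots,\mathfrak a_r$ be nonzero ideal sheaves on a smooth
variety, and let $\lambda>0$. Then
$$
\mathcal J\bigl((\mathfrak a_1+\dots+\mathfrak a_r)^\lambda\bigr)=
\sum_{\substack{\lambda_1+\dots+\lambda_r=\lambda\\ \lambda_j\geq0}}
\mathcal J\bigl(\mathfrak a_1^{\lambda_1}\cdots\mathfrak a_r^{\lambda_r}\bigr).
$$
\end{thm}

In characteristic $p$, the ideal generated by the $p^e$-th powers of the elements
of $\m$ is denoted by $\m^{[p^e]}$. The following statement is the comparison of
multiplier ideals with test ideals in \cite[Theorem 6.8]{hy}, written in terms of
the description of test ideals on regular rings in \cite[Section 2]{bms}.

\begin{thm}[Hara--Yoshida]\label{reduction}
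Let $X$ be a smooth variety, $x\in X$ a closed point, $\mathfrak a$ a nonzero ideal
sheaf, and $\lambda$ a positive rational number. Fix a model of
$(X,x,\mathfrak a)$ over a finitely generated subring $R\subset\mathbb C$. Then
there is a dense open set $U\subset\operatorname{Spec}R$ with the following
property. If $(X',y,\mathfrak a')$ is the reduction at an
$\overline{\mathbb F}_p$-point of $U$, then the two conditions below are equivalent.
\begin{enumerate}
\item $(X,\mathfrak a^\lambda)$ is not klt at $x$.
\item $(\mathfrak a')^{\lceil\lambda p^e\rceil}\subset\m_y^{[p^e]}$ for every $e\geq1$.
\end{enumerate}
\end{thm}

\begin{say}[{The trace map, see \cite[Section 1.3]{bk}}]\label{trace}
Let $X'$ be a smooth variety of dimension $n$ over $\overline{\mathbb F}_p$, with
absolute Frobenius morphism $F$. For every line bundle $N$, there is an
$\mathcal O_{X'}$-linear map
$$
\Tr:F_*\mathcal O_{X'}(K_{X'}+pN)\longrightarrow\mathcal O_{X'}(K_{X'}+N).
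$$
In local coordinates $z_1,\dots,z_n$ at a point $y$ and a local frame of $N$, it
sends $(z_1\cdots z_n)^{p-1}dz$ to $dz=dz_1\wedge\dots\wedge dz_n$. By linearity,
it sends $\m_y^{[p]}dz$ into $\m_y\,dz$. Thus $\Tr(\psi\,dz)$ does not vanish at
$y$ if $\psi$ generates the socle of $\mathcal O_{X',y}/\m_y^{[p]}$.
\end{say}

We end with the two estimates for Hilbert functions. The second is a form of a
classical inequality of Macaulay.

\begin{lem}[{cf.~\cite{sombra}}]\label{hilbert}
Let $Z$ be a subvariety of a projective space, of dimension $d$ and of degree at
least a positive integer $\delta$. For $j\geq\delta$, the forms of degree $j$
restrict on $Z$ to a space of dimension at least $\delta(j-\delta)^d/d!$.
\end{lem}

\begin{proof}
We may assume that the ambient space has dimension greater than $d$. A general
projection maps $Z$ birationally onto a hypersurface of the same degree in
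$\mathbb P^{d+1}$. The Hilbert function of this hypersurface at $j$ is at least
$\sum_{i=0}^{\delta-1}\binom{j-i+d}{d}$.
\end{proof}

\begin{lem}\label{growth}
Let $P$ be a very ample line bundle on a smooth projective variety $X$ of
dimension $n$, and put $V=\bigoplus_{j\geq0}H^0(X,jP)$. There is an integer
$j_1\geq0$ such that
$$
\dim(V/I)_j\geq\Bigl(\frac{j-j_1}m\Bigr)^n\dim(V/I)_m
$$
for every homogeneous ideal $I\subset V$, every $m>j_1$, and every $j$ with
$j_1\leq j\leq m$.
\end{lem}

\begin{proof}
Choose $n+1$ sections of $P$ without common zeros. They make $V$ a finite graded
module over $V'=\mathbb C[x_0,\dots,x_n]$. Let $j_1$ bound the degrees of a set of
homogeneous generators. Then $V/I$ has a finite filtration whose quotients have the
form $(V'/J)(-i)$, with $J$ homogeneous and $0\leq i\leq j_1$. It is enough to treat
these quotients. Passing to an initial ideal, we may assume that $J$ is monomial.

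Let $\chi(j)$ be the number of monomials of degree $j$ outside $J$. Give the pair
$(x^\nu,x_lx^\nu)$ the weight $\nu_l+1$. The pairs with a given first entry of
degree $j$ have total weight $j+n+1$. The pairs with a given second entry of degree
$j+1$ have total weight $j+1$. Every divisor of a monomial outside $J$ lies outside
$J$. Hence $(j+1)\chi(j+1)\leq(j+n+1)\chi(j)$, and so
$$
\chi(j-i)\geq\chi(m-i)\prod_{l=1}^n\frac{j-i+l}{m-i+l}
\geq\chi(m-i)\Bigl(\frac{j-j_1}m\Bigr)^n.\qedhere
$$
\end{proof}

\end{document}
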